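\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}

\newcommand{\pr}{\operatorname{Prob}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ent}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\csr}{C^{*}_{\lambda}(\Gamma)}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}

\title{Rates, moments and entropy of $C^*$-simple measures}
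\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp quantitative form of the Hartman--Kalantar characterization of $C^*$-simplicity: every countable $C^*$-simple group carries a random walk that averages its group algebra to the canonical trace at any prescribed subexponential rate. We show that neither an exponential rate nor any moment condition can be required. Finite entropy can be achieved for a large class of groups, but not in the version of the theorem relative to a subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Powers \cite{Powers}, averaging by conjugation has been the basic tool for proving that a countable group $\Gamma$ is \emph{$C^*$-simple}, that is, that its reduced $C^*$-algebra $\csr$ is simple. Building on the boundary theory of \cite{KK,BKKO}, Haagerup \cite{Haagerup} and Kennedy \cite{Kennedy} showed that this tool always applies: $\Gamma$ is $C^*$-simple exactly when each element of $\csr$ can be averaged, in norm, to its canonical trace $\tau_0$. The average depends on the element and on the allowed error. Hartman and Kalantar \cite{HK} discovered that a single random walk can do all of the averaging.

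\begin{defn*}[\cite{HK}]
A measure $\mu\in\pr(\Gamma)$ is \emph{$C^*$-simple} if no state on $\csr$ other than $\tau_0$ is invariant under the operator
\[
a\longmapsto \mu*a=\sum_{g\in\Gamma}\mu(g)\,\lambda_g^{-1}a\lambda_g .
\]
\end{defn*}

Their main theorem \cite[Theorem 5.2]{HK} says that $\Gamma$ is $C^*$-simple if and only if it carries a $C^*$-simple measure. It is deduced from a statement about general $C^*$-dynamical systems \cite[Theorem 5.1]{HK}. Amrutam and Kalantar \cite{AK} showed that the measure can have full support, and Alpeev \cite{Alpeev} proved that a generic measure, and a generic symmetric measure, on a $C^*$-simple group is $C^*$-simple.

These results give no bound on the speed of the averaging, on the lengths of the steps of the walk, or on its entropy. More is known for special groups. On a hyperbolic group or a finitely generated linear group with trivial amenable radical, all generating measures are $C^*$-simple \cite{HK}. For groups with rapid decay, Alam, Gondek, Kalantar and Pham \cite{AGKP} obtain unique stationarity from the decay of return probabilities on conjugacy classes. In this paper we ask what can be achieved for \emph{all} $C^*$-simple groups.

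Our first result determines the possible speeds.

\begin{thm*}[Theorem~\ref{thm:rate} and Corollary~\ref{cor:sharp}]
Let $(r_n)$ be a sequence of positive numbers with $r_n\to0$ and $r_n^{1/n}\to1$, and let $(F_n)$ be finite sets increasing to a countable group $\Gamma$. Then $\Gamma$ is $C^*$-simple if and only if there is a symmetric $\mu\in\pr(\Gamma)$ of full support such that, for all large $n$,
\[
\|\mu^n*a-\tau_0(a)1\|\le r_n\|a\|\qquad\text{for every } a\in\operatorname{span}\{\lambda_g:g\in F_n\}.
\]
The statement is false for every sequence with $\liminf r_n^{1/n}<1$.
\end{thm*}

For instance, the rate $e^{-n/\log\log n}$ is available on every $C^*$-simple group. As in \cite{HK}, the measure comes from the construction of Kaimanovich and Vershik \cite{KV}. The new point is to fix all the time scales from $(r_n)$ first, and to choose the averages afterwards.

Optimality takes more work, and it follows from our result on moments. Cascioli, Gilabert Vio and Silva \cite[Section 3.1]{CGS} proved that if $A$ is a non-trivial $C^*$-simple group and $B$ has at least cubic growth, then generating $C^*$-simple measures on $A\wr B$ have infinite first moment. They report that the underlying observation was also made by Erschler and Frisch. That argument rests on the stabilization of lamp configurations, which can fail under weaker moment assumptions. We rule out every moment condition, and we do not assume that the measure is generating.

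\begin{thm*}[Theorem~\ref{thm:moment}]
For every non-negative function $\psi$ tending to infinity there is a finitely generated $C^*$-simple group $\Gamma$ such that
\[
\sum_{g\in\Gamma}\psi(|g|)\,\mu(g)=\infty
\]
for every $C^*$-simple measure $\mu$ and every word length $|\cdot|$ on $\Gamma$.
\end{thm*}

The group is assembled from a Cantor set of copies of a group of tree automorphisms, of the kind used by Le Boudec \cite{LB} to separate $C^*$-simplicity from triviality of the amenable radical. Its $C^*$-simplicity comes from the possibility of acting differently on different copies. A walk with finite $\psi$-moment separates the copies too slowly to make use of this.

We then turn to entropy. The corresponding question for amenable groups has a negative answer: they all carry a measure with trivial Poisson boundary \cite{KV,Rosenblatt}, but Erschler \cite{Erschler} found examples on which no generating measure of finite entropy has this property. We say that $\Gamma$ has \emph{bounded averaging} if all finite subsets of a given non-trivial conjugacy class can be averaged, up to a given error, with a bounded number of conjugations (Definition~\ref{def:bounded}).

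\begin{thm*}[Theorem~\ref{thm:thin} and Proposition~\ref{prop:examples}]
A countable group with bounded averaging carries a symmetric $C^*$-simple measure of full support and finite entropy. This applies to all $C^*$-simple groups with a faithful extreme boundary action, to all wreath products $\bF_2\wr B$, and to the groups of the previous theorem.
\end{thm*}

On the other hand, finite entropy cannot be added to the conclusion of \cite[Theorem 5.1]{HK}. It already fails for the conjugation action of a subgroup on $\csr$, which is the setting of relative $C^*$-simplicity \cite{Ursu}.

\begin{thm*}[Theorem~\ref{thm:relative}]
There is a finitely generated group $\Gamma$ with a free subgroup $\Delta$ of rank three such that $\Delta$ supports $C^*$-simple measures of $\Gamma$, and all of them have infinite entropy.
\end{thm*}

The questions of speed and of moments are thus answered completely, but the question of entropy is not. We do not know whether every $C^*$-simple group has a $C^*$-simple measure of finite entropy when the support is unrestricted.

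The paper has four further sections. Section~\ref{sec:prelim} collects notation and standard estimates. In Section~\ref{sec:rate} we prove the quantitative characterization of $C^*$-simplicity. Section~\ref{sec:moment} contains the construction of the groups with no moment bound, and the optimality of the rate. Section~\ref{sec:entropy} deals with entropy.

\section{Preliminaries}\label{sec:prelim}

The letter $\Gamma$ always denotes a countable discrete group, $\lambda$ its left regular representation, and $\bF_k$ the free group of rank $k$.

\subsection{Random walks and stationary states}
We write $\mu\nu$ for the convolution of two measures on $\Gamma$, and $\check\mu$ for the image of $\mu$ under inversion. The position of the $\mu$-random walk at time $n$ is $\om_n=g_1\cdots g_n$, where the increments $g_i$ are independent with law $\mu$. The entropy of $\mu$ is $\ent(\mu)=-\sum_g\mu(g)\log\mu(g)$.

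If $\Gamma$ acts on a unital $C^*$-algebra $\cA$, we put $\mu*a=\sum_g\mu(g)\,g^{-1}a$. This is a contraction, and $(\mu\nu)*a=\nu*(\mu*a)$. A state $\phi$ is \emph{$\mu$-stationary} if $\phi(\mu*a)=\phi(a)$ for all $a$. The action on $\csr$ is by conjugation, so $\mu^n*\lambda_g$ is the expectation of $\lambda_{\om_n^{-1}g\om_n}$.

Given an invariant state $\tau$, the triple $(\Gamma,\cA,\tau)$ has the \emph{Powers property} if for all $a\in\cA$ and $\ep>0$ there is $\nu\in\pr(\Gamma)$ with $\|\nu*a-\tau(a)1\|<\ep$. By \cite{Haagerup,Kennedy}, $\Gamma$ is $C^*$-simple if and only if $(\Gamma,\csr,\tau_0)$ has this property.

\begin{lem}\label{lem:powers}
Suppose $(\Gamma,\cA,\tau)$ has the Powers property. Let $V\subset\cA$ be a finite-dimensional subspace, $\gamma\in\Gamma$ and $\ep>0$. Then there is a finitely supported symmetric $\nu\in\pr(\Gamma)$ with $\nu(\gamma)>0$ and $\|\nu*a-\tau(a)1\|\le\ep\|a\|$ for all $a\in V$.
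\end{lem}

\begin{proof}
Further averaging preserves $\tau$ and does not increase the distance to a scalar. So we may treat the elements of a basis of $V$ one after another, and take the convolution of the measures obtained. Approximate it in $\ell^1$ by a finitely supported probability measure $\nu_0$, and let $\nu$ be a convex combination of $\nu_0\check\nu_0$ and $\frac12(\delta_\gamma+\delta_{\gamma^{-1}})$, with small weight on the latter.
\end{proof}

We call $\mu$ \emph{lazy} if $\mu(e)\ge\frac12$. Replacing $\mu$ by $\frac12(\mu+\delta_e)$ does not change the stationary states, and it preserves finiteness of the entropy and of moments.

\begin{lem}\label{lem:criterion}
Let $\mu\in\pr(\Gamma)$.
\begin{enumerate}
\item If $\liminf_n\|\mu^n*\lambda_g\|=0$ for every $g\ne e$, then $\mu$ is $C^*$-simple.
\item Suppose $\mu$ is lazy, and there are $g\ne e$ and amenable subgroups $K_n\le\Gamma$ with $\limsup_n\bP(\om_n^{-1}g\om_n\in K_n)>0$. Then $\mu$ is not $C^*$-simple.
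\end{enumerate}
\end{lem}

\begin{proof}
A stationary state satisfies $|\phi(\lambda_g)|\le\|\mu^n*\lambda_g\|$ for all $n$, which gives (1).

For (2), amenability implies that the indicator function of $K_n$ extends to a state $\phi_n$ on $\csr$. The state $a\mapsto\phi_n(\mu^n*a)$ takes the value $\bP(\om_n^{-1}g\om_n\in K_n)$ at $\lambda_g$. Hence these states have a weak* cluster point different from $\tau_0$. Writing $\mu=\frac12(\delta_e+\mu_0)$ and expanding binomially, we see that $\|\mu^{n+1}-\mu^n\|_1\to0$. Thus every cluster point is stationary.
\end{proof}

\subsection{Norm estimates}
For $m\in\ell^1(\Gamma)$ put $\lambda(m)=\sum_gm(g)\lambda_g$. The following facts are standard; the third is the estimate of Powers \cite{Powers}.

\begin{lem}\label{lem:norms}
Let $m\in\ell^1(\Gamma)$ be non-negative.
\begin{enumerate}
\item If $m\le m'\in\ell^1(\Gamma)$, then $\|\lambda(m)\|\le\|\lambda(m')\|$.
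\item If $m$ is supported on a subgroup $\Gamma_0$ and $\pi:\Gamma_0\to Q$ is a homomorphism, then $\|\lambda(m)\|\le\|\lambda(\pi_*m)\|$.
\item Let $\Gamma$ act on a non-empty set $X$, and let $f\in\Gamma$ and $D\subset X$ satisfy $fD\cap D=\emptyset$. If the sets $s_i^{-1}(X\setminus D)$, $1\le i\le k$, are pairwise disjoint, then
\[
\Big\|\frac1k\sum_{i=1}^k\lambda_{s_i^{-1}fs_i}\Big\|\le\frac2{\sqrt k}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The norm of $\lambda(m)$ can be computed on non-negative vectors, which gives (1). In (2) it can be computed on $\ell^2(\Gamma_0)$. For $\xi\in\ell^2(\Gamma_0)$ let $\bar\xi(q)$ be the norm of the restriction of $\xi$ to $\pi^{-1}(q)$. Then $\|\bar\xi\|=\|\xi\|$, and $|\langle\lambda(m)\xi,\eta\rangle|\le\langle\lambda(\pi_*m)\bar\xi,\bar\eta\rangle$ by the Cauchy--Schwarz inequality.

For (3), fix $x\in X$ and let $p_i$ be the projection onto $\ell^2(\{h:s_ihx\notin D\})$. These projections are mutually orthogonal, and $u_i=\lambda_{s_i^{-1}fs_i}$ satisfies $(1-p_i)u_i(1-p_i)=0$. Hence $\sum u_i=\sum p_iu_i+\sum(1-p_i)u_ip_i$, and both sums on the right have norm at most $\sqrt k$.
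\end{proof}

We also use Kesten's theorem, in the form given by Day \cite{Day}: if $\nu\in\pr(\Gamma)$, $\nu(e)>0$, and $\supp\nu$ generates a non-amenable group, then $\|\lambda(\nu)\|<1$. Taking convolution powers, a non-amenable group has finitely supported probability measures $\nu$ with $\|\lambda(\nu)\|$ arbitrarily small.

\subsection{Automorphisms of trees}
Let $T$ be a tree, not necessarily locally finite. We identify it with its vertex set and write $\partial T$ for its set of ends. Removing an edge splits $T$ into two \emph{half-trees}. The \emph{root} of each is its vertex on that edge. A half-tree that meets a geodesic segment contains one of the endpoints of the segment. Hence a segment meets at most two members of a family of pairwise disjoint half-trees.

An automorphism that maps a half-tree properly into itself is hyperbolic. Conversely, let $a$ be hyperbolic, with attracting end $a^+$ and repelling end $a^-$. Let $D$ be a half-tree cut off by an edge of its axis, with $a^+\in\partial D$. If $E$ is a half-tree with $a^-\notin\partial E$, then $a^nE\subsetneq D$ for all large $n$.

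The next lemma is a case of the known classification of semigroups of isometries of hyperbolic spaces (see \cite{DSU}). We give the short proof for trees.

\begin{lem}\label{lem:semigroup}
Let $P\subset\Aut(T)$ be a semigroup. Then either the group generated by $P$ has a finite orbit in $T\cup\partial T$, or there are $a_1,a_2\in P$ and four pairwise disjoint half-trees $D_1^\pm,D_2^\pm$ such that
\begin{equation}\label{eq:pingpong}
a_i^{-1}(T\setminus D_i^-)\subset D_i^+,\qquad i=1,2 .
\end{equation}
\end{lem}

\begin{proof}
If $P$ contains two hyperbolic elements with no common end, then high powers of them satisfy \eqref{eq:pingpong}. If $P$ contains no hyperbolic element, then by Serre's lemma each finite subset of $P$ has a common fixed point in the barycentric subdivision. In this case the group generated by $P$ fixes a vertex, an edge or an end \cite[I.6.5]{Serre}.

In the remaining case, fix a hyperbolic $a\in P$. Every hyperbolic element of $P$ fixes $a^+$ or $a^-$. Let $s\in P$ satisfy $sa^+\ne a^-$, and choose $D$ as above with $s^{-1}a^-\notin\partial D$. Then $a^nsD\subsetneq D$ for large $n$, so $a^ns$ is hyperbolic, and $s$ fixes $a^+$ or $a^-$. We have shown that
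\begin{equation}\label{eq:alternative}
sa^+\in\{a^+,a^-\}\quad\text{or}\quad sa^-=a^-\qquad\text{for every }s\in P .
\end{equation}
If the first option always holds, then the finite set $Pa^+$ is mapped into itself, and hence permuted, by each element of $P$. Otherwise, there is $s_0\in P$ with $s_0a^+\notin\{a^+,a^-\}$ and $s_0a^-=a^-$. The ends $a^ns_0a^+$ are pairwise distinct. So for any $s\in P$ there is $n$ with $sa^ns_0a^+\notin\{a^+,a^-\}$, and \eqref{eq:alternative} applied to $sa^ns_0$ gives $sa^-=a^-$. Thus $P$ fixes $a^-$.
\end{proof}

\section{A quantitative characterization of $C^*$-simplicity}\label{sec:rate}

In this section we construct measures that average at a prescribed subexponential rate. They have the form
\begin{equation}\label{eq:mixture}
\mu=\sum_{j\ge1}p_j\nu_j ,
\end{equation}
where the $p_j$ are positive with sum $1$, and the $\nu_j\in\pr(\Gamma)$ are finitely supported. We put
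\[
t_j=\sum_{l\ge j}p_l,\qquad S_j=\{e\}\cup\bigcup_{i<j}\supp\nu_i ,
\]
and denote by $S_j^n$ the set of products of $n$ elements of $S_j$.

\begin{lem}\label{lem:first-step}
Let $\Gamma$ act on $\cA$, and let $\mu$ be as in \eqref{eq:mixture}. For all $a\in\cA$ and $j,n\ge1$,
\[
\|\mu^n*a\|\le(1-t_j)^n\|a\|+\sum_{l\ge j}\frac{p_l}{t_j}\,\max_{w\in S_j^n}\|\nu_l*(w^{-1}a)\| .
\]
\end{lem}

\begin{proof}
Write $\mu=\eta+t_j\theta$, where $\eta=\sum_{i<j}p_i\nu_i$. Splitting at the first factor $\theta$, we get
\[
\mu^n=\eta^n+t_j\sum_{i=0}^{n-1}\eta^i\,\theta\,\mu^{n-1-i}.
\]
For $i\le n$ the measure $\eta^i$ has mass $(1-t_j)^i$ and is supported on $S_j^n$. Therefore
\[
\|(\eta^i\theta\mu^{n-1-i})*a\|\le\|\theta*(\eta^i*a)\|\le(1-t_j)^i\max_{w\in S_j^n}\|\theta*(w^{-1}a)\| .
\]
Since $t_j\sum_i(1-t_j)^i\le1$ and $\theta=\sum_{l\ge j}(p_l/t_j)\nu_l$, the lemma follows.
\end{proof}

We first treat general systems. Taking subspaces with dense union in the next theorem recovers the existence statement of \cite[Theorem 5.1]{HK}.

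\begin{thm}\label{thm:rate-general}
Suppose $(\Gamma,\cA,\tau)$ has the Powers property. Let $V_1\subset V_2\subset\cdots$ be finite-dimensional subspaces of $\cA$, and let $r_n>0$ satisfy $\liminf r_n^{1/n}\ge1$. Then there is a symmetric $\mu\in\pr(\Gamma)$ of full support such that
\[
\|\mu^n*a-\tau(a)1\|\le r_n\|a\|
\]
for all large $n$ and all $a\in V_n$.
\end{thm}

\begin{proof}
Let $p_j=2^{-j}$, and let $(\gamma_j)$ be a sequence containing every element of $\Gamma$. By the assumption on $(r_n)$, there are $n_1<n_2<\cdots$ such that
\[
(1-t_j)^n\le r_n/4\qquad\text{for all }n\ge n_j .
\]
Put $\ep_j=\frac12\min\{r_n:n\le n_{j+1}\}$. The set $S_j$ depends only on $\nu_1,\dots,\nu_{j-1}$. So Lemma~\ref{lem:powers} lets us choose, inductively, finitely supported symmetric measures $\nu_j$ with $\nu_j(\gamma_j)>0$ and
\begin{equation}\label{eq:choice}
\|\nu_j*(w^{-1}a)-\tau(a)1\|\le\ep_j\|a\|\qquad\text{for all } a\in V_{n_{j+1}},\ w\in S_j^{n_{j+1}} .
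\end{equation}
The measure $\mu$ in \eqref{eq:mixture} is symmetric and has full support.

Let $n\ge n_1$ and $a\in V_n$, and choose $j$ with $n_j\le n<n_{j+1}$. For every $l\ge j$ we have $V_n\subset V_{n_{l+1}}$, $S_j^n\subset S_l^{n_{l+1}}$ and $\ep_l\le r_n/2$. Applying Lemma~\ref{lem:first-step} to $a-\tau(a)1$ and using \eqref{eq:choice}, we obtain
\[
\|\mu^n*a-\tau(a)1\|\le\frac{r_n}4\cdot2\|a\|+\frac{r_n}2\|a\|=r_n\|a\| .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:rate}
Let $r_n>0$ satisfy $r_n\to0$ and $r_n^{1/n}\to1$, and let $(F_n)$ be finite sets increasing to $\Gamma$. Then $\Gamma$ is $C^*$-simple if and only if there is a symmetric $\mu\in\pr(\Gamma)$ of full support such that $\|\mu^n*a-\tau_0(a)1\|\le r_n\|a\|$ for all large $n$ and all $a\in\operatorname{span}\{\lambda_g:g\in F_n\}$. Every such $\mu$ is $C^*$-simple.
\end{thm}

\begin{proof}
If $\Gamma$ is $C^*$-simple, apply Theorem~\ref{thm:rate-general} to $(\Gamma,\csr,\tau_0)$. Conversely, a measure as in the statement is $C^*$-simple by Lemma~\ref{lem:criterion}(1), and then $\Gamma$ is $C^*$-simple by \cite[Theorem 5.2]{HK}.
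\end{proof}

A summable rate gives convergence along individual paths, starting from any state.

\begin{cor}
If $\Gamma$ is $C^*$-simple, there is a symmetric $\mu\in\pr(\Gamma)$ of full support such that for every state $\phi$ on $\csr$, almost surely $\om_n\phi\to\tau_0$ in the weak* topology.
\end{cor}

\begin{proof}
Take $r_n=n^{-2}$ in Theorem~\ref{thm:rate}. By Fell's absorption principle, $g\mapsto|\phi(\lambda_g)|^2$ extends to a state on $\csr$. Hence $\bE|\phi(\lambda_{\om_n^{-1}g\om_n})|^2\le\|\mu^n*\lambda_g\|$, which is summable in $n$ for each $g\ne e$.
\end{proof}

Any exponential gain, even along a subsequence, has a strong consequence.

\begin{prop}\label{prop:truncate}
Let $\liminf r_n^{1/n}<1$, and suppose $\mu\in\pr(\Gamma)$ satisfies $\|\mu^n*\lambda_g\|=O(r_n)$ for each $g\ne e$. Then $\Gamma$ has a finitely supported $C^*$-simple measure.
\end{prop}

\begin{proof}
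Choose a finite set $S$ with $\mu(S)>\liminf r_n^{1/n}$, and let $\nu$ be the normalized restriction of $\mu$ to $S$. Then $\nu^n\le\mu(S)^{-n}\mu^n$, so $\|\nu^n*\lambda_g\|=O(\mu(S)^{-n}r_n)$ by Lemma~\ref{lem:norms}(1). This bound tends to zero along a subsequence, and Lemma~\ref{lem:criterion}(1) applies.
\end{proof}

\section{Moments of $C^*$-simple measures}\label{sec:moment}

In this section we prove that no moment condition can be imposed on $C^*$-simple measures.

\begin{thm}\label{thm:moment}
Let $\psi:\{0,1,2,\dots\}\to[0,\infty)$ tend to infinity. There is a finitely generated $C^*$-simple group $\Gamma$ such that $\sum_g\psi(|g|)\mu(g)=\infty$ for every $C^*$-simple $\mu\in\pr(\Gamma)$, where $|\cdot|$ is the word length with respect to any finite generating set.
\end{thm}

Such a group has no finitely supported $C^*$-simple measure. By Proposition~\ref{prop:truncate}, the range of rates in Theorem~\ref{thm:rate} is therefore optimal.

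\begin{cor}\label{cor:sharp}
There is a finitely generated $C^*$-simple group $\Gamma$ such that, whenever $\liminf r_n^{1/n}<1$, no $\mu\in\pr(\Gamma)$ satisfies $\|\mu^n*\lambda_g\|=O(r_n)$ for all $g\ne e$.
\end{cor}

\subsection{A group of tree automorphisms}
We begin with a locally infinite variant of the groups in \cite{LB}. Let $W$ be the free product of groups $\langle x_i\rangle$, $i\in\bZ$, of order two. Let $T$ be its Cayley tree, with edges $\{v,vx_i\}$, and let $o$ be the empty word. The group $W$ acts on $T$ by left multiplication, and $\Sym(\bZ)$ acts by permuting the letters. Let $t\in\Sym(\bZ)$ be the shift $i\mapsto i+1$.

The \emph{local permutation} $\sigma(h,v)\in\Sym(\bZ)$ of $h\in\Aut(T)$ at a vertex $v$ is defined by $h(vx_i)=h(v)x_{\sigma(h,v)(i)}$. We have $\sigma(hh',v)=\sigma(h,h'v)\sigma(h',v)$, and $h$ is determined by $h(o)$ and its local permutations. Call an edge $\{v,v'\}$ a \emph{break} of $h$ if $\sigma(h,v)\ne\sigma(h,v')$. A break of $hh'$ is either a break of $h'$ or the preimage under $h'$ of a break of $h$. The breaks of $h^{-1}$ are the images under $h$ of the breaks of $h$.

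Let $\Lambda$ be the group of automorphisms that have finitely many breaks and whose local permutations are all finitely supported. It contains $W$ and the finitely supported elements of $\Sym(\bZ)$, and it is normalized by $\Sym(\bZ)$.

\begin{lem}\label{lem:Lambda}
\leavevmode
\begin{enumerate}
\item Vertex stabilizers in $\Lambda$ are locally finite. A subgroup of $\Lambda$ with a finite orbit in $T\cup\partial T$ is amenable.
\item For each $h\in\Lambda$ there is a finite $I\subset\bZ$ such that $h$ commutes with every $\pi\in\Sym(\bZ)$ that fixes $I$ pointwise.
\end{enumerate}
\end{lem}

\begin{proof}
For a finite $I\subset\bZ$ let $B_I$ be the finite subtree of words of length at most $|I|$ in the letters $x_i$, $i\in I$. Given finitely many elements of $\Lambda$, we can choose $I$ so that all their breaks lie in $B_I$ and all their local permutations are supported in $I$. For such an element $h$, the permutation $\sigma(h,v)$ depends only on the vertex of $B_I$ nearest to $v$.

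(1) The elements that have these two properties and fix $o$ preserve $B_I$, so they form a group. This group is finite, since its elements are determined by their local permutations on $B_I$. Thus the stabilizer of $o$ is locally finite, and the other vertex stabilizers are conjugate to it. The stabilizer of an end maps to $\bZ$ by translation along a ray to that end. The kernel is an increasing union of subgroups of vertex stabilizers, so end stabilizers are amenable. A subgroup with a finite orbit has a finite index subgroup that fixes a vertex or an end.

(2) Enlarge $I$ so that also $h(o)\in B_I$. If $\pi$ fixes $I$ pointwise, then it fixes $B_I$ pointwise. Hence $\pi h\pi^{-1}(o)=h(o)$, and $\sigma(\pi h\pi^{-1},v)=\pi\sigma(h,\pi^{-1}v)\pi^{-1}=\sigma(h,v)$ for all $v$.
\end{proof}

Let $D_0$ be the half-tree of reduced words beginning with $x_0$. For a finitely supported permutation $\pi$ fixing $0$, let $[\pi]\in\Lambda$ act as $\pi$ on $D_0$ and trivially elsewhere. The elements $[\pi]$ with $\pi$ even form an infinite simple group $A_0$. Every half-tree has the form $D=vt^iD_0$ with $v\in W$ and $i\in\bZ$, and we put $A_D=(vt^i)A_0(vt^i)^{-1}$. This subgroup of $\Lambda$ fixes $T\setminus D$ pointwise, fixes the root of $D$, and is transitive on the infinitely many neighbours of the root in $D$.

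\subsection{Construction of the group}
Let $(m_j)_{j\ge1}$ be integers with $m_1\ge4$ and $m_{j+1}\ge2m_j$; they will be specified later. Let $Z=\{0,1\}^{\bN}$, and define $\alpha:Z\to\Sym(\bZ)$ as the product of disjoint transpositions
\[
\alpha(z)=\prod_{j\,:\,z_j=1}(m_j\ \ m_j+1).
\]
Let $\Gamma$ be the subgroup of $\Aut(T)^Z$ generated by $\alpha$ and the four constant functions
\[
x_0,\qquad t,\qquad(0\ 1),\qquad[(1\ 2\ 3)],
\]
and let $|\cdot|$ be the corresponding word length. Storing infinitely many generators at sparse positions of a single element is a device of B.~H.~Neumann and H.~Neumann \cite{NN}.

Conjugating the constant generators by powers of $t$ and then by finitely supported permutations, we see that $\Gamma$ contains $W$, the finitely supported permutations, and $A_0$, all as constant functions. Hence it contains every $A_D$. Let $N$ be the group of locally constant functions $Z\to\Lambda$. For $h\in\Lambda$ and a clopen $U\subset Z$, let $h_U\in N$ be equal to $h$ on $U$ and to the identity elsewhere.

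\begin{lem}\label{lem:Gamma}
\leavevmode
\begin{enumerate}
\item The subgroup $\Gamma\cap N$ is normal in $\Gamma$, and the quotient is amenable.
\item $h_U\in\Gamma$ for every half-tree $D$, every $h\in A_D$ and every clopen $U\subset Z$.
\item If $w\in\Gamma$ and $|w|+3<m_{j+1}$, then $w(z)o$ depends only on $z_1,\dots,z_j$. In particular, $z\mapsto w(z)v$ is locally constant for all $w\in\Gamma$ and $v\in T$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The element $t$ normalizes $N$, and so does $\alpha$ by Lemma~\ref{lem:Lambda}(2). The other generators lie in $N$, so it remains to show that $\langle t,\alpha\rangle$ is amenable. This group acts faithfully on $Z\times\bZ$. The elements $t^i\alpha t^{-i}$ with $|i|\le k$ move only integers within distance $k+1$ of some $m_j$, and move them by one. Since $m_{j+1}-m_j\to\infty$, the group they generate has orbits of bounded size. Being finitely generated, it is finite. So $\langle t,\alpha\rangle$ has a locally finite normal subgroup with cyclic quotient.

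(2) By conjugation we may assume that $D=D_0$. Let $\mathcal B$ be the family of clopen sets $U$ such that $h_U\in\Gamma$ for all $h\in A_0$. It is closed under complements because $A_0\le\Gamma$. It is closed under intersections because $A_0$ is perfect and the commutator of $h_U$ and $h'_{U'}$ is $(hh'h^{-1}h'^{-1})_{U\cap U'}$.

Let $U=\{z:z_j=1\}$ and $c=[(m_j\ \ m_j+1\ \ m_j+2)]$. Then $\alpha(z)c\,\alpha(z)^{-1}$ equals $c^{-1}$ for $z\in U$, and equals $c$ otherwise. Thus $c_U=\alpha c\alpha^{-1}c^{-1}\in\Gamma$. The set $\{h\in A_0:h_U\in\Gamma\}$ is then a non-trivial normal subgroup of the simple group $A_0$, so $U\in\mathcal B$. These sets $U$ generate the algebra of clopen sets.

(3) Let $M\ge3$. Each generator, and each inverse of a generator, maps a word whose letters have indices in $[-M,M]$ to a word with indices in $[-M-1,M+1]$. So when we compute $w(z)o$ one generator at a time, all indices stay below $m_{j+1}$. On such words, $\alpha(z)$ depends only on $z_1,\dots,z_j$. For the last assertion, apply this to $wv\in\Gamma$.
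\end{proof}

\begin{prop}\label{prop:uniform}
For every finite $F\subset\Gamma\setminus\{e\}$ and every $k$ there are $s_1,\dots,s_k\in\Gamma$ such that $\|\frac1k\sum_i\lambda_{s_i^{-1}fs_i}\|\le2/\sqrt k$ for all $f\in F$. In particular, $\Gamma$ is $C^*$-simple.
\end{prop}

\begin{proof}
For $f\ne e$ the set $\{z:f(z)\ne\mathrm{id}\}$ is non-empty, and it is open by Lemma~\ref{lem:Gamma}(3). Hence we can choose distinct points $z_f$, $f\in F$, with $f(z_f)\ne\mathrm{id}$, and pairwise disjoint clopen sets $U_f\ni z_f$.

Fix $f$, and let $v$ be a vertex moved by $h=f(z_f)$. Choose a neighbour $u$ of $v$ such that neither $u$ nor $hu$ lies on the segment $[v,hv]$. Let $D$ be the half-tree with root $u$ that does not contain $v$. Then $hD\cap D=\emptyset$. Let $D'$ be a half-tree with root $u$ that contains $v$. The group $A_{D'}$ fixes $u$ and moves $v$ to infinitely many neighbours of $u$. So there are $s_{f,1},\dots,s_{f,k}\in A_{D'}$ for which the sets $s_{f,i}^{-1}(T\setminus D)$ are pairwise disjoint.

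The elements $s_i=\prod_{f\in F}(s_{f,i})_{U_f}$ lie in $\Gamma$ by Lemma~\ref{lem:Gamma}(2). The estimate for $f$ follows from Lemma~\ref{lem:norms}(3), applied to the action of $\Gamma$ on $T$ through evaluation at $z_f$. It implies that $(\Gamma,\csr,\tau_0)$ has the Powers property.
\end{proof}

\subsection{Random walks on the group}
Put $n_j=2^{j^2}$. The next lemma bounds the probability of lying on a given segment, uniformly in $z$ and with no moment assumption. Its proof extracts a Schottky set from a convolution power, as in \cite{BMSS,Gouezel}.

\begin{lem}\label{lem:segments}
Let $\mu\in\pr(\Gamma)$ be lazy, let $\Delta$ be the subgroup generated by its support, and suppose that $\Delta$ is non-amenable. Then there is a non-empty open set $U_0\subset Z$ such that, for all large $j$,
\[
\bP\big(\om_{n_j}(z)^{-1}v\in\gamma\big)\le4^{1-j}
\]
for every $z\in U_0$, every vertex $v$ and every geodesic segment $\gamma$ of $T$.
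\end{lem}

\begin{proof}
Suppose that for every $z$ the group $\Delta(z)=\{w(z):w\in\Delta\}$ has a finite orbit in $T\cup\partial T$. A finitely generated subgroup of $\Delta\cap N$ consists of functions that are constant on the pieces of one finite partition of $Z$. So it embeds in a finite product of groups $\Delta(z)\cap\Lambda$, which are amenable by Lemma~\ref{lem:Lambda}(1). Hence $\Delta\cap N$ is amenable, and so is $\Delta$ by Lemma~\ref{lem:Gamma}(1). This contradicts the assumption.

By Lemma~\ref{lem:semigroup} there are therefore $a_1,a_2$ in the semigroup generated by $\supp\mu$, and pairwise disjoint half-trees $D_i^\pm$, such that the elements $b_i=a_i^{-1}$ satisfy
\[
b_i(z)(T\setminus D_i^-)\subset D_i^+,\qquad i=1,2,
\]
for some $z$. These inclusions depend only on the images of the edges that bound the $D_i^-$. By Lemma~\ref{lem:Gamma}(3), they hold on a non-empty open set $U_0$. Fix $z\in U_0$, and let $\Gamma$ act on $T$ through evaluation at $z$.

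For each of the $2^r$ words $u=b_{i_1}\cdots b_{i_r}$, consider the half-trees
\[
E_u^+=b_{i_1}\cdots b_{i_{r-1}}D_{i_r}^+,\qquad E_u^-=b_{i_r}^{-1}\cdots b_{i_2}^{-1}D_{i_1}^- .
\]
We have $b_iD_{i'}^+\subset D_i^+$ and $b_i^{-1}D_{i'}^-\subset D_i^-$ for all $i,i'$. Cancelling a common prefix shows that the $E_u^+$ are pairwise disjoint, and likewise for the $E_u^-$. If $x\notin E_u^-$, then $ux\in D_{i_1}^+$, so $b_{i_r}ux\in D_{i_r}^+$ and $u^2x\in E_u^+$. A vertex lies in at most one $E_u^-$, and a segment meets at most two of the $E_u^+$. Hence the measure $\theta_r=2^{-r}\sum_u\delta_{u^{-2}}$ satisfies
\begin{equation}\label{eq:three}
\theta_r(\{s:s^{-1}x\in\gamma\})\le3\cdot2^{-r}\qquad\text{for all vertices $x$ and segments $\gamma$.}
\end{equation}
Since $x$ and $\gamma$ are arbitrary, \eqref{eq:three} also holds for each measure $\delta_w\theta_r\delta_{w'}$ with $w,w'\in\Gamma$.

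As $\mu$ is lazy, $a_1$ and $a_2$ lie in the support of one power $\mu^q$. Each $u^{-2}$ is a word of length $2r$ in $a_1,a_2$. So there is $\kappa\in(0,1)$, independent of $r$ and $z$, with $\mu^{2qr}\ge\kappa^r\theta_r$. Split $\mu^n$ into $\lfloor n/(2qr)\rfloor$ factors $\mu^{2qr}=\kappa^r\theta_r+(\mu^{2qr}-\kappa^r\theta_r)$ and one remaining factor, and expand. The terms containing $\theta_r$ are mixtures of measures $\delta_w\theta_r\delta_{w'}$. Therefore
\[
\bP\big(\om_n(z)^{-1}v\in\gamma\big)\le3\cdot2^{-r}+(1-\kappa^r)^{\lfloor n/(2qr)\rfloor}.
\]
Take $n=n_j$ and $r=2j$. For large $j$ the last term is at most $4^{-j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
It is enough to treat the word length $|\cdot|$ fixed above. Indeed, any other word length is at least $\sqrt{|\cdot|}$ outside a finite set, so the general case follows by using $L\mapsto\inf\{\psi(L'):L'\ge\sqrt L\}$ in place of $\psi$.

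Choose $L_j$ such that $\psi(L)\ge2^jn_j$ for all $L>L_j$, and then choose $(m_j)$ so that
\[
m_{j+1}>n_jL_j+3 .
\]
The resulting group $\Gamma$ is $C^*$-simple by Proposition~\ref{prop:uniform}. Let $\mu\in\pr(\Gamma)$ satisfy $M=\sum_g\psi(|g|)\mu(g)<\infty$. We show that $\mu$ is not $C^*$-simple. We may assume that it is lazy.

If $\supp\mu$ generates an amenable subgroup, then it lies in a non-trivial amenable subgroup $K$, and Lemma~\ref{lem:criterion}(2) applies with $K_n=K$ and any $g\in K\setminus\{e\}$.

Otherwise, let $U_0$ be given by Lemma~\ref{lem:segments}, and fix $z^*\in U_0$. Choose $J$ so large that the estimate of that lemma holds for all $j\ge J$, that the cylinder
\[
U=\{z:z_i=z_i^*\text{ for all }i\le J\}
\]
is contained in $U_0$, and that $(M+8)\sum_{j\ge J}2^{-j}\le\frac14$. There are infinitely many pairwise disjoint half-trees. So we can choose a half-tree $D$, with root $v$, such that the event
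\[
C=\{\om_{n_J}(z^*)o\in D\}
\]
has probability at most $\frac14$.

For $j\ge J$ let $B_j$ be the event that one of the first $n_j$ increments has length greater than $L_j$. By Markov's inequality, $\bP(B_j)\le M2^{-j}$. Outside $B_j$, the vertex $\om_{n_j}(z)o$ depends only on $z_1,\dots,z_j$, by Lemma~\ref{lem:Gamma}(3).

Let $Z_j\subset U$ consist of one point from each cylinder of length $j+1$ contained in $U$, so that $|Z_j|\le2^{j+1}$. For $z\in Z_j$ consider the event
\[
C_{j,z}=\{\om_{n_j}(z)o\notin D\ \text{ and }\ \om_{n_{j+1}}(z)o\in D\}.
\]
On this event $v$ lies on the segment between these two vertices, that is,
\[
\om_{n_j}(z)^{-1}v\in\big[\,o,\ (\om_{n_j}^{-1}\om_{n_{j+1}})(z)\,o\,\big].
\]
The segment on the right is independent of $\om_{n_j}$. By Lemma~\ref{lem:segments}, $\bP(C_{j,z})\le4^{1-j}$, and hence $\sum_{z\in Z_j}\bP(C_{j,z})\le8\cdot2^{-j}$.

By the choice of $J$ and $D$, with probability at least $\frac12$ none of the events $C$, $B_j$, $C_{j,z}$ occurs. We claim that in this case
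\begin{equation}\label{eq:avoid}
\om_{n_j}(z)o\notin D\qquad\text{for all $j\ge J$ and all $z\in U$.}
\end{equation}
For $j=J$ this holds because $C$ and $B_J$ do not occur. If it holds for $j$, then it holds for $j+1$ and all $z\in Z_j$, because no $C_{j,z}$ occurs. It then extends to all $z\in U$, because $B_{j+1}$ does not occur. This proves the claim.

Now take a non-trivial $h\in A_D$, and let $g=h_U\in\Gamma\cap N$. The subgroup
\[
K=\{f\in\Gamma\cap N:f(z)o=o\text{ for all }z\in Z\}
\]
is locally finite by Lemma~\ref{lem:Lambda}(1). If \eqref{eq:avoid} holds, then $g(z)$ fixes $\om_{n_j}(z)o$ for every $z\in Z$. As $\Gamma\cap N$ is normal, this means that $\om_{n_j}^{-1}g\,\om_{n_j}\in K$. Thus $\bP(\om_{n_j}^{-1}g\,\om_{n_j}\in K)\ge\frac12$ for all $j\ge J$, and $\mu$ is not $C^*$-simple by Lemma~\ref{lem:criterion}(2).
\end{proof}

\section{Entropy of $C^*$-simple measures}\label{sec:entropy}

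The groups of the previous section require long steps, but by Proposition~\ref{prop:uniform} they require few different steps. In this section we show that a bound on the number of steps gives finite entropy. We then show that the Powers property alone does not.

\subsection{Bounded averaging}

\begin{defn}\label{def:bounded}
A group $\Gamma$ has \emph{bounded averaging} if for every $g\ne e$ and $\ep>0$ there is an integer $k=k(g,\ep)$ with the following property: for every finite set $F$ of conjugates of $g$ there is $\nu\in\pr(\Gamma)$ with $|\supp\nu|\le k$ and $\|\nu*\lambda_f\|\le\ep$ for all $f\in F$.
\end{defn}

Mixtures with few new atoms at each level were used in \cite{FHTV} to construct non-trivial Poisson boundaries with finite entropy, and in \cite{CGS} to construct measures that are not $C^*$-simple. Here we use them to obtain unique stationarity.

\begin{thm}\label{thm:thin}
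Let $\Gamma$ have bounded averaging, and let $\Phi:(0,1]\to[0,\infty)$ satisfy $\Phi(t)\to0$ as $t\to0$. Then there is a symmetric $C^*$-simple measure $\mu$ of full support with $\sum_g\Phi(\mu(g))<\infty$. In particular, $\mu$ can be chosen with finite entropy.
\end{thm}

\begin{proof}
We may assume that $\Gamma$ is non-trivial. Let $(\gamma_j)$ be a sequence in $\Gamma\setminus\{e\}$ that takes every value infinitely often, and put $k_j=k(\gamma_j,1/j)^2+2$. Choose $1=t_1>t_2>\cdots>0$ with
\[
t_{j+1}\le \frac{t_j}{j+1}\quad(j\ge1),\qquad\sup_{0<t\le t_j}\Phi(t)\le\frac{2^{-j}}{k_j}\quad(j\ge2).
\]
Put $p_j=t_j-t_{j+1}$, and choose $n_j\ge j$ with $(1-t_j)^{n_j}\le1/j$.

Suppose $\nu_1,\dots,\nu_{j-1}$ have been chosen. Let $\nu$ be given by Definition~\ref{def:bounded} for $\ep=1/j$ and $F=\{w^{-1}\gamma_jw:w\in S_j^{n_j}\}$, and set
\[
\nu_j=\Big(1-\frac1{2j}\Big)\nu\check\nu+\frac1{4j}\big(\delta_{\gamma_j}+\delta_{\gamma_j^{-1}}\big).
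\]
Then $|\supp\nu_j|\le k_j$, and $\|\nu_j*\lambda_f\|\le2/j$ for all $f\in F$. The measure $\mu=\sum p_j\nu_j$ is symmetric and has full support. By Lemma~\ref{lem:first-step},
\[
\|\mu^{n_j}*\lambda_{\gamma_j}\|\le\frac1j+\frac2j+\frac{t_{j+1}}{t_j}\le\frac4j ,
\]
so $\mu$ is $C^*$-simple by Lemma~\ref{lem:criterion}(1). At most $k_j$ elements lie in $\supp\nu_j$ and in no earlier support, and each of them has $\mu$-mass at most $t_j$. For $j\ge2$ they contribute at most $2^{-j}$ to $\sum_g\Phi(\mu(g))$. For the last assertion, take $\Phi(t)=-t\log t$.
\end{proof}

If $\Gamma$ acts on a space $X$ and $U\subset X$, we write $\Gamma_U$ for the subgroup of elements that act trivially outside $U$. An action on a compact Hausdorff space with more than two points is an \emph{extreme boundary action} if every proper closed set can be moved into every non-empty open set. The dichotomy used in (3) below is due to Le Boudec and Matte Bon \cite{LBMB}.

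\begin{prop}\label{prop:examples}
The following countable groups have bounded averaging.
\begin{enumerate}
\item Powers groups in the sense of \cite{dlH}, such as $\bF_2$, and the groups $\Gamma$ of Section~\ref{sec:moment}.
\item Groups $\Gamma$ of homeomorphisms of a Hausdorff space such that one fixed non-amenable group $L$ embeds in $\Gamma_U$ for every non-empty open set $U$.
\item $C^*$-simple groups with a faithful extreme boundary action.
\item Wreath products $A\wr B$, where $A$ is non-trivial and has bounded averaging.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By definition, in a Powers group the hypothesis of Lemma~\ref{lem:norms}(3) can be met, with $X=\Gamma$ and any $k$, for all $f$ in a given finite subset of $\Gamma\setminus\{e\}$ at once. The second assertion is Proposition~\ref{prop:uniform}.

(2) Fix a finitely supported $\nu_0\in\pr(L)$ with $\|\lambda(\nu_0)\|\le\ep$, and let $F\subset\Gamma\setminus\{e\}$ be finite. The space has no isolated points, so every $f\in F$ moves infinitely many points. We can therefore choose points $x_f$ such that the $2|F|$ points $x_f,fx_f$ are distinct, and then open sets $U_f\ni x_f$ such that the $2|F|$ sets $U_f,fU_f$ are pairwise disjoint. Embed $L$ diagonally in $\prod_f\Gamma_{U_f}$, and let $\nu$ be the image of $\nu_0$. For $s\in\supp\nu$, the element $f^{-1}s^{-1}fs$ preserves $U_f$ and agrees with $s$ on it. Applying Lemma~\ref{lem:norms}(2) to the restriction to $U_f$, we get
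\[
\|\nu*\lambda_f\|=\Big\|\sum_s\nu(s)\lambda_{f^{-1}s^{-1}fs}\Big\|\le\|\lambda(\nu_0)\|\le\ep .
\]

(3) Let $X$ be the extreme boundary; it has no isolated points. Suppose first that no non-trivial element fixes a non-empty open set pointwise. For a finite $F\subset\Gamma\setminus\{e\}$ there is then a non-empty open set $D$ with $fD\cap D=\emptyset$ for all $f\in F$. Its complement can be moved into each of $k$ disjoint open sets, and Lemma~\ref{lem:norms}(3) applies.

Otherwise, by conjugation, there are non-trivial elements $f_1,f_2$ supported in disjoint closed sets. Fix $x\in X$, and let $K$ be the subgroup of elements that act trivially near $x$. For every $s\in\Gamma$, at least one of $s^{-1}f_1s$ and $s^{-1}f_2s$ lies in $K$. If $K$ were amenable, its indicator function would be a state showing that $\|\nu*(\lambda_{f_1}+\lambda_{f_2})\|\ge1$ for every $\nu$. This contradicts the Powers property. So $K$ has a finitely generated non-amenable subgroup $L$. This subgroup is supported in a proper closed set, so it can be conjugated into every $\Gamma_U$, and (2) applies.

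(4) Suppose $g\ne e$ lies in $\bigoplus_BA$, and let $a\ne e$ be one of its coordinates. Each member $f$ of a finite set of conjugates of $g$ has a coordinate $f(b_f)$ that is conjugate to $a$. Choose a measure on $A$ with at most $k(a,\ep)$ atoms that averages all the $f(b_f)$, and embed it diagonally in the coordinates $b_f$. Lemma~\ref{lem:norms}(2), applied to the coordinate projections, gives the required bound.

If $g\notin\bigoplus_BA$, then the same is true of every conjugate $f$ of $g$. For $s$ in the copy of $A$ at $e\in B$, the element $f^{-1}s^{-1}fs$ lies in $\bigoplus_BA$ and has coordinate $s$ at $e$. The group $A$ is non-amenable, since otherwise $\|\nu*\lambda_a\|=1$ for all $\nu\in\pr(A)$ and $a\in A$. We conclude as in (2).
\end{proof}

\subsection{Infinite entropy relative to a subgroup}
The following theorem gives a separable system $(\Delta,\csr,\tau_0)$ with the Powers property that is not uniquely stationary for any measure of finite entropy. As in Erschler's work on wreath products \cite{Erschler}, entropy is compared with the range of a transient walk. Here we need the entropy of one lamp conditioned on all the others.

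\begin{thm}\label{thm:relative}
There is a finitely generated group $\Gamma$ with a subgroup $\Delta\cong\bF_3$ such that $\Delta$ supports a $C^*$-simple measure of $\Gamma$, and every $C^*$-simple measure of $\Gamma$ supported on $\Delta$ has infinite entropy.
\end{thm}

\begin{proof}
Let $G=\bZ\wr\bF_2$. Its elements are pairs $(\varphi,x)$, where $\varphi:\bF_2\to\bZ$ is finitely supported and $x\in\bF_2$. The product is $(\varphi,x)(\varphi',x')=(\varphi+\varphi'(x^{-1}\,\cdot\,),xx')$. Let $\ell=(\delta_e,e)$ and $L=\langle\ell\rangle$. Two elements lie in the same coset $Lw$ exactly when they differ only in the value $\varphi(e)$.

For each coset $b\in L\backslash G$ let $\bF(b)$ be the free group on symbols $y_w$, $w\in b$, and put $N=\bigoplus_b\bF(b)$. Fix a surjective homomorphism $\bF_3\to G$, $u\mapsto\bar u$, and let $p:\bF_3\to\bF_2$ be its composition with the projection $G\to\bF_2$. Right multiplication permutes the cosets, so the rule $u^{-1}y_wu=y_{w\bar u}$ defines a semidirect product $N\rtimes\bF_3$. Set
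\[
\Gamma=(N\rtimes\bF_3)\times\bF_2,\qquad\Delta=\{(u,p(u)):u\in\bF_3\}.
\]
The group $\Gamma$ is generated by $y_e$, $\bF_3$ and $\bF_2$.

We first show that $(\Delta,\csr,\tau_0)$ has the Powers property. The set $\Gamma\setminus\{e\}$ is the union of three conjugation-invariant sets: the elements with non-trivial image in $\bF_3$, those with non-trivial image in the direct factor $\bF_2$, and $N\setminus\{e\}$. By averaging three times in succession, it is enough to average a finite subset $F$ of one of these sets by a finitely supported measure on $\Delta$. Since $\Delta$ maps onto both $\bF_3$ and $\bF_2$, the first two cases follow from Powers' theorem and Lemma~\ref{lem:norms}(2).

So let $F\subset N\setminus\{e\}$. For $f\in F$ choose a coset $b=Lw$ at which the component $f_b$ is non-trivial, and put $\ell_f=w^{-1}\ell w$. Right multiplication by $\ell_f$ preserves $b$ and acts on it as the shift $\ell^iw\mapsto\ell^{i+1}w$. For large $q$, the shifts of $f_b$ by $q,2q,\dots,kq$ involve disjoint sets of symbols, so they freely generate a free group. Let $\nu_f$ be the uniform measure on lifts to $\Delta$ of $\ell_f^q,\dots,\ell_f^{kq}$. A sum of $k$ free generators has norm at most $2\sqrt k$ \cite{AO}. Projecting $N$ onto $\bF(b)$, we get $\|\nu_f*\lambda_f\|\le2/\sqrt k$. The elements $\ell_f$ lie in the abelian subgroup $\bigoplus_{\bF_2}\bZ$ of $G$, so the averaging operators of the $\nu_f$ commute on $C^*_\lambda(N)$. Hence the convolution of all the $\nu_f$ satisfies the same bound for every $f\in F$. This proves the Powers property. By Theorem~\ref{thm:rate-general} and Lemma~\ref{lem:criterion}(1), $\Delta$ supports a $C^*$-simple measure of $\Gamma$.

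Now let $\mu\in\pr(\Delta)$ have finite entropy. We show that it is not $C^*$-simple, and we may assume that it is lazy. Let $\bar\om_n=(\varphi_n,x_n)$ be the image of the random walk in $G$. If the increments of $(x_n)$ generate a cyclic or trivial group, then $\supp\mu$ commutes with a non-trivial element $g$ of the direct factor $\bF_2$, and Lemma~\ref{lem:criterion}(2) applies with $K_n=\langle g\rangle$.

Otherwise they generate a non-amenable group. By Kesten's theorem, the walk on $\bF_2$ with inverted increments is transient. Let $\rho>0$ be the probability that it never returns to $e$. Reversing the order of the first $t$ increments gives
\begin{equation}\label{eq:range}
\bP\big(x_t\notin\{x_0,\dots,x_{t-1}\}\big)\ge\rho\qquad\text{for all }t\ge0 .
\end{equation}
For $x\in\bF_2$ let $R_{n,x}$ be the pair consisting of $x_n$ and the restriction of $\varphi_n$ to $\bF_2\setminus\{x\}$. Put
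\[
d_n=\ent(\varphi_n(e)\mid R_{n,e})=\ent(\bar\om_n\mid L\bar\om_n).
\]
Enumerate $\bF_2$. Since $R_{n,x}$ determines the values of $\varphi_n$ at all points preceding $x$, the chain rule for entropy gives
\begin{equation}\label{eq:chain}
\sum_{x\in\bF_2}\ent(\varphi_n(x)\mid R_{n,x})\le\ent(\varphi_n)\le n\,\ent(\mu).
\end{equation}

Let $T_x$ be the first time at which $(x_t)$ visits $x$. Condition on $T_x=t\le n$ and on the path up to time $t$. Then $\bar\om_n=(\varphi_t,x)(\varphi',x')$, where $(\varphi',x')$ has the law of $\bar\om_{n-t}$. We have $\varphi_n(x)=\varphi_t(x)+\varphi'(e)$, and $R_{n,x}$ carries the same information as $x'$ together with the restriction of $\varphi'$ to $\bF_2\setminus\{e\}$. Additional conditioning does not increase entropy, so
\[
\ent(\varphi_n(x)\mid R_{n,x})\ge\sum_{t=0}^n\bP(T_x=t)\,d_{n-t}.
\]
Summing over $x$ and using \eqref{eq:range} and \eqref{eq:chain}, we obtain $\rho\sum_{t=0}^nd_t\le n\,\ent(\mu)$. In particular, $\liminf d_n\le\ent(\mu)/\rho$.

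In each coset $b$ choose a most likely value $w_{n,b}$ of $\bar\om_n$, and let $K_n$ be the subgroup generated by the elements $y_{w_{n,b}}$. They lie in different direct summands of $N$, so $K_n$ is abelian. A probability measure of entropy $d$ has an atom of mass at least $e^{-d}$. Since $\om_n^{-1}y_e\om_n=y_{\bar\om_n}$, Jensen's inequality gives
\[
\bP(\om_n^{-1}y_e\om_n\in K_n)\ge\sum_b\bP(\bar\om_n\in b)\,e^{-\ent(\bar\om_n\,\mid\,\bar\om_n\in b)}\ge e^{-d_n}.
\]
By Lemma~\ref{lem:criterion}(2), $\mu$ is not $C^*$-simple.
\end{proof}

Theorem~\ref{thm:relative} says nothing about measures that are not supported on $\Delta$. By Theorem~\ref{thm:thin}, a $C^*$-simple group with no $C^*$-simple measure of finite entropy would have to fail bounded averaging. We know of no $C^*$-simple group that fails it.

\end{document}
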